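\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\barh}{\bar h}
\newcommand{\etal}{{\it et al.}\ }

\title{\bf Exact multiplicity and stability of steady patterns in a thin film with Derjaguin disjoining pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the complete bifurcation diagram of periodic steady states of the one-dimensional thin-film equation with disjoining pressure $h^{-6}-h^{-3}$. Alshaikhi, Grinfeld and Wilson found the local direction of bifurcation from the flat film and computed the global diagram numerically. We prove that, for every average thickness, the single-peaked states form at most one branch. This branch has exactly one saddle-node point in the nucleation and metastable regimes and none in the unstable regime. We thereby obtain the exact number and the stability of the steady states at all parameter values, and the exact number of single-peaked states on a weakly striped substrate. The results hold for a range of exponents that includes the pairs $(2,3)$, $(3,4)$ and $(3,9)$. The proof combines a projective change of variable with a new criterion for an oscillator to have at most one critical period.
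\end{abstract}

\noindent 2020 Mathematics Subject Classification: 34C23 (Primary); 35B32, 76A20 (Secondary)

\section{Introduction}\label{s1}

A liquid film on a partially wetting solid may remain flat or break up into droplets joined by a much thinner layer. Which of these happens is important in coating, printing and the templating of small structures. Lubrication theory describes the process by a fourth-order parabolic equation, in which intermolecular forces enter through a disjoining pressure; see the reviews \cite{ODB,CM}. The steady states of this equation include both the patterns in which dewetting can end and the barriers that separate them.

Laugesen and Pugh \cite{LPa,LPb} studied the periodic steady states of such equations. They showed that states with several peaks are unstable, and analysed single-peaked states in detail for power-law coefficients, where scaling removes one parameter. Bertozzi \etal \cite{BGW} described the bifurcation structure when attraction and repulsion compete, using bifurcation theory, asymptotics and computation. Zhang \cite{Z} proved that there are at most countably many positive steady states of a given mass under Neumann conditions, and that solutions converge to one of them. Thiele \etal \cite{T} and Honisch \etal \cite{H} computed branches of steady states on striped substrates.

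The work closest to ours is that of Alshaikhi \etal \cite{AGW} on the pressure $h^{-6}-h^{-3}$. They proved that non-constant states require an average thickness $\barh>1$, and that bifurcation from the flat film is supercritical for $1.289<\barh<1.747$ and subcritical outside this range. By numerical continuation they found two curves of saddle-node points and three regimes, named after those of the Cahn--Hilliard equation \cite{EFG}. Local analysis cannot exclude further folds or isolated loops of solutions, and so it does not give the number of steady states. For the Cahn--Hilliard equation with a cubic nonlinearity, where the relevant integrals are elliptic, the counting problem was treated by Grinfeld and Novick-Cohen \cite{GN}. We know of no exact count for a two-term disjoining pressure.

In the present work we prove that the diagram computed in \cite{AGW} is correct and complete. We also confirm, for the homogeneous substrate, the expectation expressed there that the other commonly used exponents give the same diagram. The main tool is a condition on the third derivative of a potential which ensures that its period function has at most one critical point. It is a higher-order counterpart of the monotonicity criterion of Schaaf \cite{S}. Other bounds on the number of critical periods are given in \cite{MV,W}, but we have not found this condition in the literature.

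\section{Problem Statement}\label{s2}

In dimensionless form the film thickness $h(x,t)>0$ satisfies
\begin{equation}\label{pde}
h_t=-\big(h^3(\epsilon^2h_{xx}+f(h))_x\big)_x,\qquad f(h)=h^{-m}-h^{-n},
\end{equation}
with period $1$ in $x$ and prescribed mean $\barh$. We assume throughout that
\begin{equation}\label{exp}
2\le n\le3\ \text{ and }\ m\ge n+2,\qquad\text{or}\qquad (n,m)\in\{(2,3),(3,4)\},
\end{equation}
and we put $l=m-n$. The model of \cite{AGW} is $(n,m)=(3,6)$. After stretching $x$ by the factor $L=1/\epsilon$, the steady states are the positive $L$-periodic solutions of
\begin{equation}\label{ode}
h''+f(h)+p=0,\qquad M:=\int_0^Lh\de x=L\barh,
\end{equation}
where the constant pressure $p$ is unknown. A non-constant state of least period $L/k$ is called a \emph{$k$-peak state}. On a homogeneous substrate we count states up to translation.

The \emph{index} of a state is the number of negative eigenvalues of the form
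\begin{equation}\label{form}
\int_0^L\big(\phi'^2-f'(h)\phi^2\big)\de x
\end{equation}
on $L$-periodic functions of zero mean. Since (\ref{pde}) is a gradient flow, this is the number of growing modes of its linearisation. A non-constant state is \emph{non-degenerate} if the null space of the form is spanned by $h'$, and \emph{stable} if in addition its index is zero.

Let $h_0^l=m/n$ and $h_*^l=m(m+1)/(n(n+1))$. Then $f'$ has the sign of $h-h_0$ and $f''$ has the sign of $h_*-h$. The flat film is unstable for $L>L_c(\barh)$, where
\[
L_c(h)=\frac{2\pi}{\sqrt{f'(h)}}\quad(h>h_0),\qquad L_c(h)=\infty\quad(h\le h_0).
\]
On $(h_0,\infty)$ the function $L_c$ decreases from $\infty$ to $L_*=L_c(h_*)$ and then increases to $\infty$. Set
\[
K=3f'f'''+f''^2 .
\]
The function $h^{2m+4}K$ is a quadratic in $h^l$ which is positive at $h_0$, negative at $h_*$ and positive for large $h$. Hence $K$ has exactly two zeros, $h_1\in(h_0,h_*)$ and $h_2>h_*$. For $(n,m)=(3,6)$ we have $h_0=2^{1/3}$ and $h_{1,2}^3=(71\mp3\sqrt{102})/19$, which gives the values $1.289$ and $1.747$ of \cite{AGW}.

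\begin{theo}\label{main}
If $\barh\le1$ there are no non-constant steady states. There is a continuous function $L_s:(1,\infty)\to[L_*,\infty)$ such that, for $\barh>1$, the one-peak states are exactly the following:
\begin{enumerate}
\item[(a)] one stable state, if $L>L_s(\barh)$;
\item[(b)] one non-degenerate state of index one, if $L_s(\barh)<L<L_c(\barh)$;
\item[(c)] one degenerate state, if $L=L_s(\barh)<L_c(\barh)$. It is a quadratic fold at which the branches (a) and (b) meet.
\end{enumerate}
On $[h_1,h_2]$ we have $L_s=L_c$. Elsewhere $L_s<L_c$ and $L_s$ is analytic. The function $L_s$ is strictly decreasing on $(1,h_*]$ and strictly increasing on $[h_*,\infty)$, and it tends to $\infty$ as $\barh\to1$ and as $\barh\to\infty$.
\end{theo}

Thus, as $L$ increases, the number of one-peak states takes the successive values
\[
\begin{array}{lll}
0,1,2 & \text{for } 1<\barh\le h_0 & \text{(nucleation regime)},\\
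0,1,2,1 & \text{for } h_0<\barh<h_1 \text{ or } \barh>h_2 & \text{(metastable regime)},\\
0,1 & \text{for } h_1\le\barh\le h_2 & \text{(unstable regime)}.
\end{array}
\]

In Section~\ref{s3} we study the mass as a function of the pressure at fixed $L$. In Section~\ref{s4} we deduce Theorem~\ref{main} and count all steady states. Section~\ref{s5} concerns striped substrates. The general result on critical periods is proved in Appendix~\ref{app}.

\section{Mass and Pressure in the Spatially Homogeneous Case}\label{s3}

We begin with three inequalities for $f$. Put $\Gamma=|f''|^{-2/5}$.

\begin{lem}\label{lf}
For $h\ne h_*$ we have (a) $f''\Gamma'''>0$ and (b) $8\Gamma\Gamma''\ge3\Gamma'^2$. For $h>h_0$ we have (c) $5f''^2>3f'f'''$.
\end{lem}

\begin{proof}
Inequality (b) says that $|f''|^{-1/4}$ is convex, and (c) says that $(f'^{-2/3})''>0$.

For $h<h_*$, $f''$ is a positive multiple of $h^{-m-2}(1-(h/h_*)^l)$. By the binomial series, $\Gamma$ and $|f''|^{-1/4}$ are sums of powers of $h$ with positive coefficients. Their exponents are $2(m+2)/5+jl\ge2$ and $(m+2)/4+jl>1$ respectively, for $j\ge0$. This proves (a) and (b) for $h<h_*$.

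For $h>h_*$, $|f''|$ is a positive multiple of $h^{-n-2}(1-(h_*/h)^l)$, so $\Gamma$ is a positive combination of the powers with exponents $2(n+2)/5-jl$. Unless $(n,m)=(2,3)$, all of these exponents lie in $(-\infty,0]\cup[1,2]$, and some are negative. Hence $\Gamma'''<0$. For $(2,3)$, $\Gamma$ is a positive multiple of $h^2t^{-2/5}$ with $t=h-h_*$, and the third derivative of this function is
\[
-\tfrac{12}{125}\,t^{-17/5}(4t^2-7h_*t+14h_*^2)<0 .
\]

Finally, $|f''|^{-1/4}$ for $h>h_*$ and $f'^{-2/3}$ for $h>h_0$ are positive multiples of $h\varphi(1/h)$, with
\[
\varphi(u)=u^{-(n-2)/4}\big(1-(h_*u)^l\big)^{-1/4}
\quad\text{and}\quad
\varphi(u)=u^{-(2n-1)/3}\big(1-(h_0u)^l\big)^{-2/3}
\]
respectively. In both cases $(\log\varphi)''>0$, and $(h\varphi(1/h))''=h^{-3}\varphi''(1/h)>0$.
\end{proof}

Let $F'=f$. Solutions of (\ref{ode}) satisfy
\[
h'^2=w(h):=2\big(E-F(h)-ph\big)
\]
for a constant $E$. Periodic orbits exist only for $0<p<-f(h_0)$. For such $p$ there are a saddle $h_s(p)\in(1,h_0)$ and a centre $h_c(p)>h_0$, with energies $E_s$ and $E_c$. The periodic orbits correspond to $E_c<E<E_s$ and fill the inside of a loop homoclinic to the saddle. Each oscillates between simple zeros $a<b$ of $w$, with $a>h_s>1$. In particular, as shown in \cite{AGW}, its mean exceeds $1$. As $E\to E_s$, its period tends to $\infty$ and its mean tends to $h_s$.

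We write $w=(h-a)(b-h)R(h)$, where $R$ is analytic and positive on $[a,b]$. The least period and the mass over one period are
\[
L=\oint w^{-1/2}\de h,\qquad M=\oint h\,w^{-1/2}\de h ,
\]
where the contour closely surrounds $[a,b]$ in the complex plane and the branch is chosen so that $L>0$. The contour can be kept fixed under small changes of $(E,p)$. Hence $L$ and $M$ are analytic, up to and including $E=E_c$. For affine functions $\xi,\eta$ of $h$ we define
\[
B(\xi,\eta)=-\oint\xi\eta\,w^{-3/2}\de h,\qquad C(\xi)=3\oint\xi^3w^{-5/2}\de h ,
\]
and we put $\det B=B(1,1)B(h,h)-B(1,h)^2$. If $w$ is replaced by $w+2s\xi$, then the derivatives of $L$ and $M$ at $s=0$ are $B(1,\xi)$ and $B(h,\xi)$. In particular $L_E=B(1,1)$. We also have
\begin{equation}\label{mixed}
B(h-a,b-h)=-\oint R^{-1}w^{-1/2}\de h<0 .
\end{equation}

At $E=E_c$ we have $R=f'+\frac13f''t+\frac1{12}f'''t^2+\cdots$, where $t=h-h_c$ and the derivatives of $f$ are taken at $h_c$. The residue theorem gives $L=L_c(h_c)$ and $B(\xi,\eta)=\pi(\xi\eta R^{-3/2})''(h_c)$. Therefore
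\begin{equation}\label{onset}
B(1,1)=\frac{\pi(5f''^2-3f'f''')}{12f'^{7/2}},\qquad
\det B=-\frac{\pi^2K(h_c)}{6f'^5}\qquad\text{at }E=E_c .
\end{equation}

To determine signs at finite amplitude we use the following theorem, which is proved in Appendix~\ref{app}.

\begin{theo}\label{per}
Let $V$ be analytic near $J=[v_-,v_+]$, with $V(v_\pm)=0$ and $V'(v_-)<0<V'(v_+)$. Suppose that on $J$ the function $V'''$ has the sign of $v_*-v$ for some $v_*\in\mathbb R$. Then $V$ has exactly one critical point $v_0$ in $J$, a non-degenerate minimum. Let $T(s)$ be the period of the orbit of $v''+V'(v)=0$ about $v_0$ with energy $s\in(V(v_0),0]$.
\begin{enumerate}
\item[(i)] If $v_0=v_*$, then $T'>0$.
\item[(ii)] Suppose that $v_0\ne v_*$ and that
\begin{equation}\label{crit}
V'''\,\big(|V'''|^{-2/5}\big)'''>0
\end{equation}
on the component of $J\setminus\{v_*\}$ containing $v_0$. Then $T''(s)>0$ whenever $T'(s)=0$.
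\end{enumerate}
\end{theo}

We apply this theorem after a projective change of variable. Let $\xi$ be an affine function which is positive on $[a,b]$, and set
\begin{equation}\label{proj}
v=\int\frac{\de h}{\xi^2},\qquad V=-\frac{w}{2\xi^2}.
\end{equation}
For $s$ near $0$, the period of the resulting oscillator is $T(s)=\oint\xi^{-1}(w+2s\xi^2)^{-1/2}\de h$. Consequently
\begin{equation}\label{TT}
T'(0)=B(1,\xi),\qquad T''(0)=C(\xi).
\end{equation}
Direct differentiation gives $(\xi^2\partial_h)^3(\xi^{-2}u)=\xi^4u'''$ for any function $u(h)$, which is a case of Bol's identity \cite{Bol}. We use it first with $u=-w/2$ and then with $u=\xi^{2/5}\Gamma$. With $y=\xi'/\xi$, the result is
\begin{equation}\label{bol}
V_{vvv}=\xi^4f'',\qquad
\big(|V_{vvv}|^{-2/5}\big)_{vvv}=\xi^{22/5}\Big[\Gamma'''+\frac{6y}{125}\big(25\Gamma''-15y\Gamma'+8y^2\Gamma\big)\Big].
\end{equation}
The first identity shows that $V_{vvv}$ has the sign pattern required in Theorem~\ref{per}, with $v_*$ corresponding to $h_*$ when $h_*\in[a,b]$. The quadratic in round brackets is non-negative, because its discriminant $225\Gamma'^2-800\Gamma\Gamma''$ is non-positive by Lemma~\ref{lf}(b). Lemma~\ref{lf}(a) now shows that
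\begin{equation}\label{side}
\text{(\ref{crit}) holds for $h<h_*$ if $\xi'\ge0$, and for $h>h_*$ if $\xi'\le0$.}
\end{equation}

Take first $\xi=1$. By (\ref{onset}) and Lemma~\ref{lf}(c), $L_E>0$ at $E=E_c$. By Theorem~\ref{per} and (\ref{side}), $L_{EE}>0$ at any zero of $L_E$, so there can be no first zero. Hence
\begin{equation}\label{mono}
L_E=B(1,1)>0\qquad\text{for }E_c\le E<E_s .
\end{equation}

It follows that there are no one-peak states for $L\le L_*$. For $L>L_*$, let $h_-(L)<h_*<h_+(L)$ be the two solutions of $L_c(h)=L$, and put $p_1=-f(h_+)$ and $p_2=-f(h_-)$. There is exactly one orbit of least period $L$ for each $p\in(p_1,p_2)$, and there is none for other $p$. Its energy $E(p,L)$ and mass $M(p,L)$ are analytic on $[p_1,p_2]$. At the two ends the orbit shrinks to the constants $h_+$ and $h_-$ respectively.

From now on we use $(p,L)$ as independent variables. Let
\[
\mu=E_p=\frac{B(1,h)}{B(1,1)},\qquad\eta=\mu-h,
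\]
so that $w_p=2\eta$ and $B(1,\eta)=0$. Then
\begin{equation}\label{der}
M_L=\mu,\qquad M_p=-B(\eta,\eta)=-\frac{\det B}{B(1,1)},\qquad M_{pp}=-C(\eta).
\end{equation}
The last formula follows by differentiating $M_p=\oint\eta^2w^{-3/2}\de h$, since the term containing $\mu_p$ is a multiple of $B(1,\eta)$. We can now prove the central proposition.

\begin{prop}\label{tri}
Let $p_1<p<p_2$.
\begin{enumerate}
\item[(a)] If $a\le\mu\le b$, then $M_p<0$.
\item[(b)] If $\mu<a$, then $M_{pp}>0$.
\item[(c)] If $\mu>b$, then $M_{pp}<0$.
\end{enumerate}
\end{prop}

\begin{proof}
For every constant $\nu$ we have
\begin{equation}\label{nu}
B(1,h-\nu)=(\mu-\nu)B(1,1).
\end{equation}

(a) Put $e_1=h-a$ and $e_2=b-h$. By (\ref{mono}) and (\ref{nu}), the numbers $B(1,e_i)$ are non-negative and not both zero. Since $e_1+e_2=b-a$,
\[
B(e_i,e_i)=(b-a)B(1,e_i)-B(e_1,e_2).
\]
Together with (\ref{mixed}) this gives $B(e_1,e_1)B(e_2,e_2)>B(e_1,e_2)^2$. Thus $\det B>0$, and $M_p<0$.

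(b) Put $\xi_\nu=h-\nu$. By (\ref{nu}),
\begin{equation}\label{neg}
B(1,\xi_\nu)\le0\qquad\text{for }\mu\le\nu\le a .
\end{equation}
We first show that $a<h_*$. We have
\[
L=2\int_0^\pi R\big(a+(b-a)\sin^2(\theta/2)\big)^{-1/2}\de\theta .
\]
Here $R(h)$ is twice the divided difference $F[a,b,h]$. By the Hermite--Genocchi formula it is the average of $f'(t_1a+t_2b+t_3h)$ over the simplex $t_i\ge0$, $t_1+t_2+t_3=1$. The deformation $w+2s\xi_a$ fixes $a$ and increases $b$. If $a\ge h_*$, then $f''<0$ on $(a,b]$, so the integrand has positive derivative in $s$. This gives $B(1,\xi_a)>0$, contrary to (\ref{neg}).

For $\nu<a$, let $k(\nu)$ be the point of $[a,b]$ at which $w/\xi_\nu^2$ is largest. It is unique by Theorem~\ref{per}, and hence continuous in $\nu$. As $\nu\to a$ the maximum value tends to infinity, so $k(\nu)\to a$. If $k(\mu)\ge h_*$, then $k(\nu)=h_*$ for some $\nu\in[\mu,a)$. Theorem~\ref{per}(i) and (\ref{TT}) then give $B(1,\xi_\nu)>0$, again contrary to (\ref{neg}).

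Therefore $k(\mu)<h_*$. By (\ref{side}), Theorem~\ref{per}(ii) applies to (\ref{proj}) with $\xi=\xi_\mu=-\eta$. Since $T'(0)=B(1,\xi_\mu)=0$, we obtain $M_{pp}=C(\xi_\mu)=T''(0)>0$.

(c) Now put $\xi_\nu=\nu-h$, so that $B(1,\xi_\nu)\le0$ for $b\le\nu\le\mu$. The deformation $w+2s\xi_b$ fixes $b$ and decreases $a$. If $b\le h_*$ it therefore increases $L$, giving $B(1,\xi_b)>0$. Hence $b>h_*$. Since $k(\nu)\to b$ as $\nu\to b$, the argument used in (b) gives $k(\mu)>h_*$. Theorem~\ref{per}(ii) then applies with $\xi=\xi_\mu=\eta$, and $M_{pp}=-C(\eta)<0$.
\end{proof}

\section{Global Structure of Solutions in the Spatially Homogeneous Case}\label{s4}

Fix $L>L_*$ and consider the average thickness $H(p,L)=M(p,L)/L$. It equals $h_+$ at $p_1$ and $h_-<h_+$ at $p_2$. By (\ref{onset}) and (\ref{der}), $H_p$ has the sign of $K(h_+)$ at $p_1$ and the sign of $K(h_-)$ at $p_2$.

\begin{prop}\label{shape}
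On $(p_1,p_2)$ the function $H(\cdot,L)$ has at most two critical points, both non-degenerate. There is a maximum if and only if $L>L_c(h_2)$, and there $\mu>b$. There is a minimum if and only if $L>L_c(h_1)$, and there $\mu<a$. If both exist, the maximum comes first.
\end{prop}

\begin{proof}
By Proposition~\ref{tri}, a critical point is either a non-degenerate minimum with $\mu<a$ or a non-degenerate maximum with $\mu>b$.

Let $q$ be a minimum, and let $(q,q')\subset(p_1,p_2)$ be the largest interval to its right on which $\mu<a$. On it $H_{pp}>0$, so $H_p>0$ on $(q,q']$. If $q'<p_2$, then $\mu=a$ at $q'$, and Proposition~\ref{tri}(a) gives $H_p<0$ there, a contradiction. Thus $H_p>0$ on $(q,p_2]$. In the same way, $H_p>0$ on $[p_1,q)$ if $q$ is a maximum. So there is at most one critical point of each kind, and they occur in the stated order.

We have just seen that a maximum forces $H_p(p_1)>0$ and that a minimum forces $H_p(p_2)>0$. The converses hold because $H(p_2)<H(p_1)$, so that $H_p$ is negative somewhere. Finally, $K(h_+)>0$ means $h_+>h_2$, and $K(h_-)>0$ means $h_-<h_1$.
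\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The case $\barh\le1$ was settled in Section~\ref{s3}.

\emph{The fold curves.} Let $H_+(L)$ and $H_-(L)$ be the largest and smallest values of $H$ on $[p_1,p_2]$. They are continuous and tend to $h_*$ as $L\to L_*$. For $L\le L_c(h_2)$ we have $H_+=h_+$. For $L>L_c(h_2)$, the value $H_+>h_+$ is attained at a non-degenerate critical point. It is therefore analytic in $L$, and (\ref{der}) gives
\[
H_+'(L)=H_L=\frac{\mu-H_+}{L}>0,
\]
because $\mu>b>H_+$. Likewise $H_-=h_-$ for $L\le L_c(h_1)$, while for larger $L$ the function $H_-<h_-$ is analytic with $H_-'<0$.

As $L\to\infty$ we have $H_+\ge h_+\to\infty$. Also $H_-\to1$, since $H>1$, $H(p,L)\to h_s(p)$ for fixed $p$, and $h_s(p)\to1$ as $p\to0$. We define $L_s$ to be the inverse of $H_-$ on $(1,h_*)$ and of $H_+$ on $(h_*,\infty)$, with $L_s(h_*)=L_*$. It has all the stated properties.

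\emph{The number of states.} The one-peak states are the solutions $p\in(p_1,p_2)$ of $H(p,L)=\barh$. By Proposition~\ref{shape}, the part of the graph on which $H_p<0$ takes each value in $(H_-,H_+)$ exactly once. It therefore contributes one state precisely when $L>L_s(\barh)$. The parts on which $H_p>0$ take each value in the disjoint, possibly empty, intervals $(h_+,H_+)$ and $(H_-,h_-)$ exactly once. They contribute one state precisely when $L_s(\barh)<L<L_c(\barh)$. A critical point occurs precisely when $L=L_s(\barh)<L_c(\barh)$. There $H_{pp}\ne0$ and $H_L\ne0$, so it is a quadratic fold.

\emph{Stability.} We use the standard slope argument for constrained problems; compare \cite{Mad,LPb}. Translate the state so that $h(0)=a$, which makes it even, and let $\mathcal L=-\partial_x^2-f'(h)$. The form (\ref{form}) splits into odd and even parts. On odd functions $\mathcal L$ is non-negative with kernel spanned by $h'$, since $h'$ is positive on $(0,L/2)$ and vanishes at the ends.

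On even functions we have the Neumann problem on $(0,L/2)$. Let $\psi$ be the derivative of the solution with respect to $E$ at fixed $p$. Then $\mathcal L\psi=0$, $\psi(0)<0$ and $\psi'(0)=0$. Differentiating $h(L/2)=b$ and $h'(L/2)=0$, and using (\ref{mono}), we find
\[
\psi(L/2)>0,\qquad \psi'(L/2)=-\tfrac12h''(L/2)L_E>0 .
\]
By Sturm separation with $h'$, the function $\psi$ has exactly one zero in $(0,L/2)$. Its Pr\"ufer angle thus starts at $\pi/2$ and ends in $(\pi,3\pi/2)$. Hence $\mathcal L$ is invertible on even functions and has exactly one negative eigenvalue there.

The derivative $\phi$ of the solution with respect to $p$ at fixed $L$ is even and periodic. It satisfies $\mathcal L\phi=1$ and $\int_0^L\phi\de x=M_p$. If $M_p\ne0$, the even functions are the direct sum of the span of $\phi$ and the functions of zero mean. This sum is orthogonal for the form (\ref{form}), whose value at $\phi$ is $M_p$. The state is therefore non-degenerate, with index $0$ if $M_p<0$ and index $1$ if $M_p>0$. If $M_p=0$, then $\phi$ is an additional null vector.
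\end{proof}

\begin{cor}\label{count}
For $\barh>1$, the total number of non-constant steady states is
\[
\Big\lfloor\frac{L}{L_s(\barh)}\Big\rfloor+\Big\lceil\frac{L}{L_s(\barh)}\Big\rceil-\Big\lfloor\frac{L}{L_c(\barh)}\Big\rfloor-1 .
\]
Exactly one of them is stable if $L>L_s(\barh)$, and none is stable otherwise.
\end{cor}

\begin{proof}
A $k$-peak state is a one-peak state for the period $L/k$. There are $\lceil L/L_s\rceil-1$ integers $k\ge1$ with $L/k>L_s$, and $\lfloor L/L_s\rfloor-\lfloor L/L_c\rfloor$ with $L_s\le L/k<L_c$. States with $k\ge2$ are unstable, as in \cite{LPb}. Indeed $h'$ then has $2k$ zeros, so $\mathcal L$ has at least $2k-1\ge3$ negative eigenvalues, and the mass constraint removes at most one.
\end{proof}

\section{The Spatially Non-Homogeneous Case}\label{s5}

We return to unit period and model a striped substrate by
\begin{equation}\label{het}
\epsilon^2h_{xx}+\Pi(h,x)-\int_0^1\Pi(h,x)\de x=0,\qquad \Pi(h,x)=f(h)+\rho f_2(h)\sin2\pi x,
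\end{equation}
with periodic boundary conditions and mean $\barh$. Here $\rho$ is the wettability contrast. The choices $f_2=-h^{-n}$ and $f_2=h^{-m}$ give the long-range and short-range models of \cite{AGW}, and $f_2=f$ gives the form used in \cite{H}. We allow any of the three. Translates are now counted as different solutions.

Following Chillingworth \cite{Ch}, Alshaikhi \etal derived a first-order solvability condition which selects two members of a circle of steady states. To turn this into an exact count one needs to know how many circles there are, that they are non-degenerate, and that the condition does not vanish identically. Theorem~\ref{main} supplies the first two facts, and the third is checked below.

\begin{prop}\label{stripe}
Fix $\barh>1$ and $L=1/\epsilon$, with $L\ne L_s(\barh)$ and $L$ not an integer multiple of $L_c(\barh)$. For all sufficiently small $\rho\ne0$, the number of positive solutions of (\ref{het}) with exactly one local maximum per period is
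\[
1\ \text{ if }L<L_s,\qquad 5\ \text{ if }L_s<L<L_c,\qquad 3\ \text{ if }L>L_c .
\]
\end{prop}

\begin{proof}
Let $|\rho|\le1/2$, and let a solution have its minimum at $x_0$ and its maximum at $x_1$. Then
\[
\Pi(h(x_0),x_0)\le\int_0^1\Pi\de x\le\Pi(h(x_1),x_1).
\]
The right-hand side is bounded because $h(x_1)\ge\barh$, while $\Pi\to\infty$ uniformly as $h\to0$. So solutions are bounded away from zero, and the equation then bounds them in $C^3$. As $\rho\to0$ they approach, in $C^2$, the set of solutions for $\rho=0$. The extrema of a $k$-peak state are non-degenerate, so nearby solutions have exactly $k$ local maxima. We need therefore consider only the flat film and the one-peak states.

The linearisation at the flat film is invertible on functions of zero mean. The implicit function theorem gives exactly one nearby solution,
\[
h=\barh+\frac{\rho f_2(\barh)\sin2\pi x}{4\pi^2\epsilon^2-f'(\barh)}+O(\rho^2)\quad\text{in }C^2 ,
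\]
and it has exactly one local maximum.

Now let $u$ be a one-peak state, chosen even and decreasing on $(0,\frac12)$. A solution near its circle of translates can be written uniquely as $h(x+s)=u(x)+z(x)$, where $s\in\mathbb R/\mathbb Z$ and $z$ is small and orthogonal to $1$ and $u_x$. By non-degeneracy, the Liapunov--Schmidt reduction determines $z$ as a smooth function of $(\rho,s)$ with $z=O(\rho)$. The remaining equation is $\rho\,[\Phi(s)+O(\rho)]=0$, with the error estimated in $C^1$, where
\[
\Phi(s)=\int_0^1f_2(u)u_x\sin2\pi(x+s)\de x=2\cos(2\pi s)\int_0^{1/2}f_2(u)u_x\sin2\pi x\de x .
\]
Since $u>1$, the last integrand has one strict sign on $(0,\frac12)$ for each choice of $f_2$. Hence $\Phi$ has exactly two zeros, both simple, and each circle yields exactly two solutions. By Theorem~\ref{main} there are $0$, $2$ and $1$ circles in the three cases.
\end{proof}

For a metastable film this proves, in the limit of small contrast, the multiplicities $1$, $5$ and $3$ found numerically in \cite{AGW}.

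\section{Conclusions}\label{s6}

We have determined the number and the stability of the periodic steady states of (\ref{pde}) for every average thickness and every value of $\epsilon$. In particular, the two saddle-node curves computed in \cite{AGW} exist, are monotone, have the limits observed there, and contain all the folds of one-peak states. These states have no isolas, cusps or secondary bifurcations, and there is never more than one stable non-constant pattern.

The underlying reason is Proposition~\ref{tri}: at fixed period, the mass can increase with the pressure only on an initial concave arc and on a final convex arc. Its proof requires no evaluation of period integrals. It rests on the sign of $f''$ and the three inequalities of Lemma~\ref{lf}, which can be tested for other disjoining pressures.

We have not treated exponents outside (\ref{exp}). For $n>3$, Lemma~\ref{lf}(a) fails at large $h$, so a further argument would be needed. Proposition~\ref{stripe} is restricted to small contrast, and the questions raised in \cite{AGW} about rupture at large contrast and the stability of ridges are not addressed here.

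\appendix
\section{A Criterion for at Most One Critical Period}\label{app}

In this Appendix we prove Theorem~\ref{per}. We replace $V$ by the even potential with the same period function, show that this potential satisfies a one-sided differential inequality, and conclude by a time-map argument.

The function $V''$ is strictly increasing for $v<v_*$ and strictly decreasing for $v>v_*$, so the set on which it is positive is an interval. To the left of this interval $V'$ decreases from $V'(v_-)<0$, and to the right it decreases to $V'(v_+)>0$. Hence $V'$ has exactly one zero $v_0$, and $V''(v_0)>0$.

Let $W(\delta)=s-V(v_0)$, where $s$ is the level for which the interval $I=\{v\in J:V\le s\}$ has length $\delta$. By the Morse lemma, $W$ extends smoothly and evenly across $\delta=0$, and $W'>0$ for $\delta>0$. Put
\[
\kappa=W'-\delta W'',\qquad\text{so that}\qquad\kappa(0)=0,\quad\kappa'=-\delta W'''.
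\]

\begin{lem}\label{key}
Let $\delta>0$, and let $I$ be the corresponding interval. Then $W'''(\delta)<0$ in each of the following cases:
\begin{enumerate}
\item[(a)] $v_*\in I$;
\item[(b)] $v_*\notin I$, (\ref{crit}) holds on $I$, and $\kappa(\delta)\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
The statement is unaffected by affine changes of $v$, including reflection, so we take $I=[0,1]$. Write $g=V'''$ and
\[
P_0=-V'(0),\quad P_1=V'(1),\quad S=P_0+P_1,\quad c=P_1/S,\quad d=P_0/S=1-c .
\]
As $\delta$ increases, the left and right ends of $I$ move with velocities $-c$ and $d$. It follows that
\[
W'=Scd,\qquad \frac{\mathrm{d}c}{\mathrm{d}\delta}=\frac ZS,\qquad\text{where }Z=d^2V''(1)-c^2V''(0).
\]
Two further differentiations give
\begin{equation}\label{W3}
W''=c^3V''(0)+d^3V''(1),\qquad -W'''=c^4g(0)-d^4g(1)+\frac{3Z^2}{S}.
\end{equation}
In case (a) we have $g(0)\ge0\ge g(1)$, and these values are not both zero. Hence $W'''<0$.

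In case (b) we may assume, after a reflection, that $g>0$ and $(g^{-2/5})'''>0$ on $[0,1]$. Define
\[
\alpha=\int_0^1g\,(1-v)^2\de v,\qquad\sigma=\int_0^1g\,v(1-v)\de v,\qquad\beta=\int_0^1g\,v^2\de v .
\]
Since $V(0)=V(1)$, integration by parts gives
\[
V''(0)=2P_0-\alpha,\qquad V''(1)=2P_1+\beta,\qquad \sigma=P_1-P_0=S(c-d).
\]
Thus $c>d$. Using $1-2c^2-2d^2=-(c-d)^2$, we obtain
\begin{equation}\label{kZ}
\kappa=c^3\alpha-d^3\beta-cd(c-d)\sigma,\qquad Z=c^2\alpha+d^2\beta-2cd\,\sigma .
\end{equation}

\emph{A comparison function.} For $x,y,\omega>0$, let $g_0=\gamma_0^{-5/2}$, where
\[
\gamma_0(v)=\frac{(1-v)^2}{x^2}+2\Big(\frac1\omega-1\Big)\frac{v(1-v)}{xy}+\frac{v^2}{y^2}
\]
is positive on $[0,1]$. The substitution $v/(1-v)=ty/x$ gives
\[
\int_0^1g_0\,v^i(1-v)^{3-i}\de v=x^{4-i}y^{1+i}j_i,\qquad
j_i=\int_0^\infty\frac{t^i\de t}{(1+2(\omega^{-1}-1)t+t^2)^{5/2}} ,
\]
for $i=0,1,2,3$. We differentiate the elementary formula
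\[
\int_0^\infty(A_0+2A_1t+A_2t^2)^{-3/2}\de t=A_0^{-1/2}\big(A_1+\sqrt{A_0A_2}\big)^{-1}
\]
with respect to $A_0$ and $A_1$, and use the symmetry $t\mapsto1/t$. This yields $j_0=j_3=(\omega+\omega^2)/3$ and $j_1=j_2=\omega^2/3$. Hence $g_0$ has the same three moments as $g$ precisely when
\begin{equation}\label{mom}
\sigma=\frac{\omega^2}{3}x^2y^2(x+y),\qquad
\alpha=\frac xy\,\sigma+\frac\omega3x^4y,\qquad
\beta=\frac yx\,\sigma+\frac\omega3xy^4 .
\end{equation}

These equations have a solution. With $r=x/y$ and $\tau=1/(\omega(1+r))$, the last two become
\[
\alpha/\sigma=r+r^2\tau,\qquad \tau=r\beta/\sigma-1 .
\]
As $r$ increases from $\sigma/\beta$ to $\infty$, the quantity $\tau$ is positive and $r+r^2\tau$ increases from $\sigma/\beta$ to $\infty$. It takes the value $\alpha/\sigma$, because $\alpha\beta>\sigma^2$ by the Cauchy--Schwarz inequality. A common scaling of $x$ and $y$ then satisfies the first equation.

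With this choice, $g-g_0$ is orthogonal to all quadratic polynomials, so it vanishes at three points $v_1<v_2<v_3$ of $(0,1)$. The function $g^{-2/5}-\gamma_0$ vanishes at the same points and has positive third derivative. It is therefore a positive function times $(v-v_1)(v-v_2)(v-v_3)$. Evaluating at $0$ and $1$, we find
\begin{equation}\label{ends}
g(0)>g_0(0)=x^5,\qquad g(1)<g_0(1)=y^5 .
\end{equation}

\emph{The estimate.} Put $X=cx$ and $Y=dy$. Substituting (\ref{mom}) into (\ref{kZ}) gives
\begin{align*}
\kappa&=\frac{\sigma}{xy}(X-Y)(cX+dY)+\frac{\omega xy}{3}(X^3-Y^3),\\
Z&=\frac{\sigma}{xy}(X-Y)^2+\frac{\omega xy}{3}(xX^2+yY^2).
\end{align*}
The hypothesis $\kappa\ge0$ thus means $X\ge Y$, and then $Z\ge\frac13\omega xy(x+y)Y^2$. By the first equation of (\ref{mom}),
\[
\frac{3Z^2}{S}=\frac{3(c-d)Z^2}{\sigma}\ge(c-d)(x+y)Y^4=\big(y-x+2(X-Y)\big)Y^4\ge(y-x)Y^4 .
\]
Combining this with (\ref{W3}) and (\ref{ends}), we conclude that
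\[
-W'''>xX^4-yY^4+(y-x)Y^4=x(X^4-Y^4)\ge0 .\qedhere
\]
\end{proof}

The final step is the time-map argument of Smoller and Wasserman \cite{SW}. The orbit of width $\Delta$ has period
\[
T=\sqrt2\int_0^1N^{-1/2}\de t,\qquad N=\frac{W(\Delta)-W(t\Delta)}{\Delta^2}.
\]
Since $N$ is $1-t$ times a smooth positive function, we may differentiate under the integral. With $D=\Delta\,\partial_\Delta$ we have
\[
DN=-\frac1{\Delta^2}\int_{t\Delta}^\Delta\kappa\de\delta,\qquad
(D^2+2D)N=-\frac{\Delta\kappa(\Delta)-t\Delta\,\kappa(t\Delta)}{\Delta^2},
\]
and
\begin{align}
DT&=-\frac1{\sqrt2}\int_0^1N^{-3/2}DN\de t,\label{DT}\\
(D^2+2D)T&=\sqrt2\int_0^1\Big[\tfrac34N^{-5/2}(DN)^2-\tfrac12N^{-3/2}(D^2+2D)N\Big]\de t .\label{D2T}
\end{align}

If $v_0=v_*$, then Lemma~\ref{key}(a) gives $\kappa'>0$ for all $\delta>0$. Hence $\kappa>0$, and $DT>0$ by (\ref{DT}). This proves (i).

Under the hypotheses of (ii), each interval $I$ either contains $v_*$ or lies in the component on which (\ref{crit}) holds. By Lemma~\ref{key}, $\kappa'>0$ at every $\delta>0$ at which $\kappa\ge0$. So once $\kappa$ is non-negative, it remains positive and increasing.

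Suppose that $DT=0$ at $\Delta$. If $\kappa(\Delta)\le0$, then $\kappa<0$ on $(0,\Delta)$ and (\ref{DT}) gives $DT<0$, a contradiction. Hence $\kappa(\Delta)>0$, and $\delta\kappa(\delta)<\Delta\kappa(\Delta)$ for all $\delta<\Delta$. The integrand in (\ref{D2T}) is then positive, so $D^2T>0$. Since $W'(\Delta)>0$, this gives $T''(s)>0$ and completes the proof of Theorem~\ref{per}.

The strict inequality in (\ref{crit}) cannot be relaxed. For the isochronous potential $v^2+v^{-2}$, and for the isochronous family of Stillinger and Stillinger \cite{SS} and Dorignac \cite{D}, the function $|V'''|^{-2/5}$ is a quadratic polynomial and $T$ is constant.

\begin{thebibliography}{99}
\bibitem{AGW} A. S. Alshaikhi, M. Grinfeld and S. K. Wilson (2021) Patterns formed in a thin film with spatially homogeneous and non-homogeneous Derjaguin disjoining pressure. arXiv:2101.08399.
\bibitem{BGW} A. L. Bertozzi, G. Gr\"un and T. P. Witelski (2001) Dewetting films: bifurcations and concentrations. {\it Nonlinearity} {\bf 14}, 1569--1592.
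\bibitem{Bol} G. Bol (1949) Invarianten linearer Differentialgleichungen. {\it Abh. Math. Sem. Univ. Hamburg} {\bf 16}, 1--28.
\bibitem{Ch} D. Chillingworth (1985) Bifurcation from an orbit of symmetry. In {\it Singularities and Dynamical Systems}, North-Holland.
\bibitem{CM} R. V. Craster and O. K. Matar (2009) Dynamics and stability of thin liquid films. {\it Rev. Mod. Phys.} {\bf 81}, 1131--1198.
\bibitem{D} J. Dorignac (2005) On the quantum spectrum of isochronous potentials. {\it J. Phys. A} {\bf 38}, 6183--6210.
\bibitem{EFG} J. C. Eilbeck, J. E. Furter and M. Grinfeld (1989) On a stationary state characterization of transition from spinodal decomposition to nucleation behaviour in the Cahn--Hilliard model of phase separation. {\it Phys. Lett. A} {\bf 135}, 272--275.
\bibitem{GN} M. Grinfeld and A. Novick-Cohen (1995) Counting stationary solutions of the Cahn--Hilliard equation by transversality arguments. {\it Proc. Roy. Soc. Edinburgh A} {\bf 125}, 351--370.
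\bibitem{H} C. Honisch, T.-S. Lin, A. Heuer, U. Thiele and S. V. Gurevich (2015) Instabilities of layers of deposited molecules on chemically stripe patterned substrates: ridges versus drops. {\it Langmuir} {\bf 31}, 10618--10631.
\bibitem{LPa} R. S. Laugesen and M. C. Pugh (2000) Properties of steady states for thin film equations. {\it European J. Appl. Math.} {\bf 11}, 293--351.
\bibitem{LPb} R. S. Laugesen and M. C. Pugh (2000) Linear stability of steady states for thin film and Cahn--Hilliard type equations. {\it Arch. Ration. Mech. Anal.} {\bf 154}, 3--51.
\bibitem{Mad} J. H. Maddocks (1985) Restricted quadratic forms and their application to bifurcation and stability in constrained variational principles. {\it SIAM J. Math. Anal.} {\bf 16}, 47--68.
\bibitem{MV} F. Ma\~nosas and J. Villadelprat (2009) Criteria to bound the number of critical periods. {\it J. Differential Equations} {\bf 246}, 2415--2433.
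\bibitem{ODB} A. Oron, S. H. Davis and S. G. Bankoff (1997) Long-scale evolution of thin liquid films. {\it Rev. Mod. Phys.} {\bf 69}, 931--980.
\bibitem{S} R. Schaaf (1985) A class of Hamiltonian systems with increasing periods. {\it J. Reine Angew. Math.} {\bf 363}, 96--109.
\bibitem{SW} J. Smoller and A. Wasserman (1981) Global bifurcation of steady-state solutions. {\it J. Differential Equations} {\bf 39}, 269--290.
\bibitem{SS} F. H. Stillinger and D. K. Stillinger (1989) Pseudoharmonic oscillators and inadequacy of semiclassical quantization. {\it J. Phys. Chem.} {\bf 93}, 6890--6892.
\bibitem{T} U. Thiele, L. Brusch, M. Bestehorn and M. B\"ar (2003) Modelling thin-film dewetting on structured substrates and templates: bifurcation analysis and numerical simulations. {\it Eur. Phys. J. E} {\bf 11}, 255--271.
\bibitem{W} J. Wang (2022) Monotonicity and critical points of the period function for potential system. arXiv:2210.09575.
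\bibitem{Z} Y. Zhang (2009) Counting the stationary states and the convergence to equilibrium for the 1-D thin film equation. {\it Nonlinear Anal.} {\bf 71}, 1425--1437.
\end{thebibliography}

\end{document}
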